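Claude

*Autonomous unpublished manuscript*

Géométrie algébrique/*Algebraic Geometry*

# A cubic relation for subvarieties of codimension 2 of an abelian variety

> ***Abstract*** – *On a complex abelian variety, the cube of the class of a smooth subvariety of codimension 2 is divisible by 4, and singularities in codimension ≥ 7 do not affect this. We deduce a short proof of Debarre's theorem that subvarieties of class $d\theta^2/2$, $d$ odd, are very singular. It gives the optimal bound and works for every principally polarized abelian variety. We also remove a hypothesis from his theorem for $d$ even.*

**Une relation cubique pour les sous-variétés de codimension 2 d'une variété abélienne**

> ***Résumé*** – *Une identité de degré 3 montre que, dans toute variété abélienne principalement polarisée complexe de dimension $n\ge 6$, une sous-variété de classe $d\theta^2/2$, $d$ impair, a un lieu singulier de dimension $\ge n-6$. Cette borne est optimale. Nous supprimons aussi une hypothèse du théorème de Debarre pour $d$ pair.*

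Throughout this Note, $X$ is a complex abelian variety of dimension $n$ with a principal polarization $\theta$, and $\theta_j=\theta^j/j!$. Subvarieties are closed, reduced and equidimensional. Debarre proved ([5], th. 6) that if $n\ge 7$ and $\mathrm{NS}(X)=\mathbf Z\theta$, a subvariety $V$ of class $d\theta_2$ with $d$ odd is singular, with $\dim \operatorname{Sing}V\ge n/3-2\log_2 n$. Such subvarieties exist on all Jacobians. By the work of Engel, de Gaay Fortman and Schreieder [6], they do not exist on a very general $(X,\theta)$. We show that *for every $(X,\theta)$ of dimension $n\ge 6$, such a subvariety is singular along a set of dimension at least $n-6$*. This contains Debarre's theorem and is optimal.

The proof in [5] cuts $V$ by divisors until it is smooth, applies a Barth–Lefschetz theorem and the Serre construction, and estimates the 2-adic valuations of the terms of a Riemann–Roch number. Dimensions below 30 are treated separately. Benoist and Debarre [3] reached $n=6$ for smooth subvarieties of very general Jacobians, using a Barth–Lefschetz theorem and complex cobordism. In codimension 4 ([3], § 4), they replace cobordism by the Grothendieck–Riemann–Roch theorem and the integrality of the Chern character on a torus, and we borrow these two tools from them. In all these proofs, the Barth–Lefschetz theorem serves to determine Chern classes of the normal bundle. Our observation is that in codimension 2 the self-intersection formula *eliminates* these classes, so that there is no need to determine them. The whole proof consists of Proposition 2, Lemma 3 and the few lines that follow Theorem 5.

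The last section, which is independent of the others, concerns the other half of [5]: *if $\mathrm{NS}(X)=\mathbf Z\theta$ and $n\ge 11$, smooth subvarieties of class $e\theta^2$, $e\le 8$, are almost complete intersections*. The gain is smaller there. We keep the beginning of Debarre's argument and replace its last step by an intersection number, which makes his hypothesis on the singularities of theta divisors unnecessary.

## 1. Preliminaries

Let $Y$ be a smooth quasi-projective variety and let $A^\bullet(Y)$ be its Chow ring with rational coefficients. We use three standard facts.

(a) If $S\subset Y$ is closed of codimension $>k$, the restriction $A^k(Y)\to A^k(Y\smallsetminus S)$ is bijective ([8], prop. 1.8).

(b) If $i:V\to Y$ is the inclusion of a smooth subvariety with normal bundle $N$, then $\operatorname{ch}(\mathcal O_V)=i_*(\operatorname{td}(N)^{-1})$ (Grothendieck–Riemann–Roch, [8], th. 15.2).

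(c) If moreover $V$ has codimension 2, then $i^*i_*\beta=\beta\, c_2(N)$ for $\beta\in A^\bullet(V)$ (self-intersection formula, [8], cor. 6.3). By the projection formula, for all $\alpha,\beta\in A^\bullet(V)$,
$$i_*\alpha\cdot i_*\beta=i_*\bigl(\alpha\beta\,c_2(N)\bigr).\tag{1}$$

**Proposition 2.** – *Let $V$ be a subvariety of codimension 2 of $Y$ whose singular locus is empty or has codimension $\ge 7$ in $Y$. Set $\gamma_k=\operatorname{ch}_k(\mathcal O_V)$. Then*
$$[V]^3=8\gamma_3^2-12\,[V]\,\gamma_4\qquad\text{in }A^6(Y).$$

Both sides are compatible with restriction to open subsets. By (a), we may therefore remove $\operatorname{Sing}V$ from $Y$ and assume that $V$ is smooth. Let $x,y$ be the Chern roots of $N$, and $c_1=x+y$, $c_2=xy$ its Chern classes. We have
$$\operatorname{td}(N)^{-1}=\Bigl(1-\frac x2+\frac{x^2}6-\cdots\Bigr)\Bigl(1-\frac y2+\frac{y^2}6-\cdots\Bigr)=1-\frac{c_1}2+\frac{2c_1^2-c_2}{12}+\cdots,$$
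so (b) gives $2\gamma_3=-i_*c_1$ and $12\gamma_4=i_*(2c_1^2-c_2)$. Since $[V]=i_*1$, formula (1) yields
$$8\gamma_3^2-12\,[V]\,\gamma_4=i_*(2c_1^2c_2)-i_*\bigl((2c_1^2-c_2)c_2\bigr)=i_*(c_2^2)=[V]^3.\qquad\blacksquare$$

We now return to $X$. The ring $H^\bullet(X,\mathbf Z)$ is the exterior algebra on $H^1(X,\mathbf Z)$, and we view it as a subring of $H^\bullet(X,\mathbf Q)$. In a symplectic basis, $\theta=\sum_{r=1}^n u_r\wedge v_r$, and $\theta_j$ is the sum of the products of $j$ distinct terms $u_r\wedge v_r$. Hence *$\theta_j$ is an indivisible integral class for $0\le j\le n$*. The next lemma is classical (*cf.* [3], lemma 4.1).

**Lemma 3.** – *The Chern character of a topological complex vector bundle on $X$, or of a coherent sheaf on $X$, lies in $H^\bullet(X,\mathbf Z)$.*

Topologically, $X$ is a product of circles. By the Künneth formula in topological K-theory ([2], § 2.7), the ring $K^0(X)\oplus K^1(X)$ is generated by pull-backs of the generator of $K^1(S^1)=\widetilde K^0(S^2)$. This generator is the class $[\mathcal O_{\mathbf P^1}(1)]-1$, whose Chern character is integral. Since $\operatorname{ch}$ is a ring homomorphism, the lemma holds for bundles. It follows for coherent sheaves, which have finite locally free resolutions. $\blacksquare$

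## 2. Subvarieties of class $d\theta_2$, $d$ odd

We first illustrate the mechanism on vector bundles. The following statement is the case $s=0$ of [5], th. 5, with the dimensions 6 and 7 now included. It is not used afterwards.

**Theorem 4.** – *Assume $n\ge4$. If $E$ is a topological complex vector bundle of rank 2 on $X$ with $c_2(E)=d\theta_2$, then $d$ is even.*

Newton's formula $24\operatorname{ch}_4(E)=c_1^4-4c_1^2c_2+2c_2^2$, where $c_j=c_j(E)$, can be written
$$c_2^2=12\operatorname{ch}_4(E)-12\operatorname{ch}_4(\det E)+4c_2\operatorname{ch}_2(\det E).$$
By Lemma 3, the class $c_2^2=6d^2\theta_4$ is divisible by 4, so $d$ is even. $\blacksquare$

For subvarieties, the cube takes the place of the square.

**Theorem 5.** – *Let $(X,\theta)$ be any principally polarized complex abelian variety of dimension $n\ge 6$, and let $V$ be a subvariety of class $d\theta_2$, with $d$ odd. Then $V$ is singular and $\dim\operatorname{Sing}V\ge n-6$.*

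Suppose not. Then Proposition 2 applies with $Y=X$. Its identity also holds in $H^{12}(X,\mathbf Q)$, because the cycle class map respects products and Chern classes ([8], ch. 19). The classes $\gamma_3$ and $\gamma_4$ are integral by Lemma 3, so $[V]^3$ is divisible by 4 in $H^{12}(X,\mathbf Z)$. But
$$[V]^3=d^3\theta^6/8=90\,d^3\,\theta_6,$$
where $\theta_6$ is indivisible and $90d^3\equiv 2\pmod 4$. This is a contradiction. $\blacksquare$

*Remarks* 6. – 1) For $n\ge 6$, one has $2n/3+2\log_2n>6$, that is, $n-6>n/3-2\log_2n$. Theorem 5 therefore implies [5], th. 6.

2) Let $C$ be a general curve of genus $n\ge 3$. In its Jacobian, $W_{n-2}(C)$ has class $\theta_2$ and singular locus $W^1_{n-2}(C)$. This locus is empty for $n\le5$ and has dimension $n-6$ for $n\ge 6$ ([1], ch. I, § 5; ch. IV, § 4; ch. V, § 1). Thus neither the bound nor the range of $n$ in Theorem 5 can be improved.

3) On a very general Jacobian, every subvariety of codimension 2 has class in $\mathbf Z\theta_2$. For $n\ge6$, Theorem 5 then shows that the algebraic class $\theta_2$ is not an integral combination of classes of smooth subvarieties. This recovers [3], cor. 1.3.

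## 3. Subvarieties of class $d\theta_2$, $d$ even

Following [5], we call $V$ an *almost complete intersection* if it is the zero scheme of a section of a rank 2 bundle on $X$ that is an extension of two line bundles. The next result is [5], th. 8, where it is assumed in addition, for $e\ge4$, that theta divisors are nonsingular in codimension 3.

**Theorem 7.** – *Assume $\mathrm{NS}(X)=\mathbf Z\theta$. Let $V\subset X$ be a smooth subvariety of class $e\theta^2$, with $e$ and $n$ as in the following table.*

| $e$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $n\ge$ | 6 | 6 | 7 | 6 | 8 | 7 | 11 | 8 |

*Then $V$ is an almost complete intersection.*

The abelian variety $X$ is simple. Hence the normal bundle $N$ of $V$ is ample [9], and the restriction $H^j(X,\mathbf Z)\to H^j(V,\mathbf Z)$ is bijective for $j\le n-4$ ([13], cor. 3.5 and (3.6.1)). In particular, $V$ is connected and, by Hodge theory and the exponential sequence, $\operatorname{Pic}X\simeq\operatorname{Pic}V$. Write $\det N=L_{|V}$, with $c_1(L)=a\theta$; we have $a>0$.

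The first part of the next lemma is obtained as in [5], by Schneider's argument [12]. Positivity of Segre classes, which we also use for the second part, is a familiar tool for subvarieties of projective space (*cf.* [10]).

**Lemma 8.** – *One has $a^2\ge4e$. If $M$ is a line bundle of class $b\theta$ such that $H^0(V,N\otimes M^{-1})\neq0$, then $e<a(a-b)$.*

Let $P$ be the bundle of rank 1 quotients of $N$. The class $h=c_1(\mathcal O_P(1))$ is ample and satisfies $h^2=a\theta h-e\theta^2$. For $-1\le k\le n-2$, set
$$s_k=\int_P h^{k+1}\theta^{n-2-k}\Big/\int_V\theta^{n-2}.$$
Then $s_{-1}=0$, $s_0=1$ and $s_{k+1}=as_k-es_{k-1}$. Ampleness gives $s_k>0$ for $0\le k\le n-2$.

Suppose $a^2<4e$, and write $a=2\sqrt e\cos\varphi$ with $0<\varphi<\pi/2$. Then $s_k=e^{k/2}\sin((k+1)\varphi)/\sin\varphi$. Positivity forces $(n-1)\varphi<\pi$, that is, $a^2/4e>\cos^2\frac{\pi}{n-1}$. For $e=1,\dots,8$, the left side is at most
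$$\tfrac14,\quad \tfrac12,\quad \tfrac34,\quad \tfrac9{16},\quad \tfrac45,\quad \tfrac23,\quad \tfrac{25}{28},\quad \tfrac{25}{32}$$
respectively. The right side is at least $0.65$, $0.75$, $0.81$, $0.90$ for $n\ge 6,7,8,11$ respectively. This contradicts the table.

A nonzero section of $N\otimes M^{-1}$ defines an effective divisor on $P$ of class $h-b\theta$, which maps onto $V$. Its intersection with $h^2\theta^{n-4}$ is positive, so $0<s_2-bs_1=a^2-e-ab$. $\blacksquare$

Since $\det N=L_{|V}$ and $H^2(X,L^{-1})=0$, the Serre construction [7] realizes $V$ as the zero scheme of a section of a rank 2 bundle $E$. It satisfies $E_{|V}=N$, $c_1(E)=a\theta$, $c_2(E)=e\theta^2$, and fits in an exact sequence
$$0\to\mathcal O_X\to E\to\mathcal I_V\otimes L\to0.$$

The bundle $E$ is not $\theta$-stable. Indeed, a stable bundle of rank 2 satisfies $(4c_2-c_1^2)\theta^{n-2}\ge0$ ([4]; [11], th. 4.3), so stability would force $a^2=4e$ by Lemma 8. A twist of $E$ would then be stable with vanishing Chern classes, hence would come from an irreducible representation of $\pi_1(X)$ of dimension 2 ([11], th. 5.1). This is impossible, as $\pi_1(X)$ is abelian.

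Hence $E$ has a saturated invertible subsheaf $M$ of class $b\theta$, with $b\ge a/2$. Set $m=a-b$, so that $m\le b$. Since $\operatorname{Hom}(M,\mathcal O_X)=0$, the exact sequence provides a nonzero section of $L\otimes M^{-1}$ vanishing on $V$. Thus $m\ge1$.

The zero scheme $Z$ of the map $M\to E$ is empty or of pure codimension 2, and its class is $c_2(E\otimes M^{-1})=(e-bm)\theta^2$. Its degree is nonnegative and smaller than that of $V$. In particular, $Z$ does not contain $V$, and Lemma 8 applies to $M$. Altogether,
$$bm\le e<(b+m)m,\qquad e\le\min\bigl(8,(b+m)^2/4\bigr).$$
Since $m^2\le bm\le 8$, we have $m\le 2$. If $m=1$, then $b\le e<b+1$, so $e=b$. If $m=2$, then $b\in\{2,3,4\}$ and $2b\le e\le\min(8,(b+2)^2/4)$, so $e=2b$. In both cases $e=bm$, hence $Z$ is empty and $E/M$ is a line bundle. This proves the theorem. $\blacksquare$
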